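\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the singularity of the periodic factor in the spectral asymptotics
of a self-similar Sturm--Liouville problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalue counting function of the Sturm--Liouville problem with an
arithmetically self-similar Cantor type weight behaves like
$\lambda^D s(\ln\lambda)$ with a periodic function $s$. N.~V.~Rastegaev proved
that $e^{Dt}s(t)$ is purely singular when all intermediate intervals of the
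weight are non-empty. A short variational proof of this theorem is given. It
uses neither oscillation theory nor a criterion of singularity, and it shows
that $e^{Dt}s(t)$ is locally constant outside a closed set of measure zero.
\end{abstract}

\section{Introduction}

We give a short proof of the main theorem of \cite{Rast2}, which concerns the
spectrum of the problem
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
&-y''=\lambda\mu y,\\
&y'(0)=y'(1)=0
\end{aligned}
\right.
\end{equation}
with a singular self-similar measure $\mu$ as the weight.

The order of growth of the eigenvalue counting function $N(\lambda)$ of this
problem was found by T.~Fujita \cite{F}. M.~Solomyak and E.~Verbitsky
\cite{SV} and J.~Kigami and M.~L.~Lapidus \cite{KL} refined his result to
\begin{equation}\label{eq:asymp}
N(\lambda)=\lambda^D\bigl(s(\ln\lambda)+o(1)\bigr),\qquad\lambda\to+\infty.
\end{equation}
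The factor $s$ is periodic if the self-similarity is arithmetic
(Definition~\ref{def:arithm} below), and constant otherwise. In his work on
small ball deviations of Gaussian processes \cite{Naz}, A.~I.~Nazarov proposed
the following.

\begin{conjecture}\label{conj}
For a non-uniform arithmetically self-similar weight, the factor $s$ is never
constant.
\end{conjecture}

A.~A.~Vladimirov and I.~A.~Sheipak \cite{VSh3} settled the case of weights made
of equal, equally spaced and separated pieces. They showed that on a period
$[0,T]$
\begin{equation}\label{eq:sigma}
s(t)=e^{-Dt}\sigma(t),
\end{equation}
where $\sigma$ is non-decreasing and \emph{purely singular}, meaning that the
measure $d\sigma$ is carried by a Lebesgue null set. N.~V.~Rastegaev extended
this to a larger class of weights in \cite{Rast1}, and then, in \cite{Rast2},
to all arithmetically self-similar weights with non-empty intermediate
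intervals.

The proof in \cite{Rast2} has four stages. First, the spectrum on a segment is
shown to interlace with the spectra on two of its parts. Second, the distances
between the interlacing eigenvalues are estimated by means of the oscillation
theorem of \cite{V2} and a comparison of Neumann and Robin eigenvalues from
\cite{VSh3}. Third, specially weighted sums of rescaled counting functions are
constructed, which converge to $\sigma$ sufficiently fast in $L_2$. Finally, a
criterion from \cite{VSh3} converts this rate of convergence into singularity.

Our aim is to show that the comparison of Neumann and Robin eigenvalues,
together with bracketing, is enough. We join the $n$-th Neumann eigenvalue to
the $n$-th eigenvalue of one fixed Robin problem by a segment, and consider the
union $E$ of these segments. Bracketing shows that $E$ is covered by finitely
many of its own dilations, so its gaps are inherited by higher and higher parts
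of the spectrum. The comparison shows that near infinity $E$ has finite length
on the logarithmic scale. Hence the inherited gaps fill almost all of the
period, and $\sigma$ is constant on each of them. Both properties of $E$ are
proved below. We take for granted only the variational principle and the
asymptotics \eqref{eq:asymp}, which defines $s$.

Sect.~2 describes the weights and states the theorem. Sect.~3 establishes the
two properties of $E$ and indicates their predecessors in
\cite{VSh3,Rast1,VSh2}. In Sect.~4 the theorem is deduced from them.

\section{Self-similar weights. Statement of the main result}

Fix $m\geq2$ segments $I_i=[a_i,b_i]\subset[0,1]$ of lengths $r_i=b_i-a_i>0$,
with $b_i\leq a_{i+1}$ for $i<m$, and positive numbers $\rho_1,\dots,\rho_m$
with sum $1$. Let $S_i$ be an affine map of $[0,1]$ onto $I_i$, of either
orientation. The weight $\mu$ is the unique Borel probability measure on
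$[0,1]$ (see \cite{H}) such that
\begin{equation}\label{eq:selfsim}
\int_0^1 f\,d\mu=\sum_{i=1}^m\rho_i\int_0^1 f\circ S_i\,d\mu,
\qquad f\in C[0,1].
\end{equation}
Its distribution function is the \emph{generalized Cantor ladder} of
\cite{Rast2}, and the intervals $(b_i,a_{i+1})$ are called \emph{intermediate}.

\begin{definition}\label{def:arithm}
The weight $\mu$ is \emph{arithmetically self-similar} if there are
$\tau\in(0,1)$ and positive integers $k_1,\dots,k_m$ with greatest common
divisor $1$ such that
\[
\rho_ir_i=\tau^{k_i},\qquad i=1,\dots,m.
\]
\end{definition}

\begin{proposition}[\cite{SV,KL}]\label{prop:asymp}
For an arithmetically self-similar weight, \eqref{eq:asymp} holds with the
exponent $D$ determined by $\sum_{i=1}^m\tau^{k_iD}=1$ and with a positive
function $s$ of period $T=-\ln\tau$.
\end{proposition}

The last assertion of the following theorem is \cite[Theorem~2]{Rast2}.

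\begin{theorem}\label{th:main}
Let $\mu$ be arithmetically self-similar, and let $b_i<a_{i+1}$ for
$i=1,\dots,m-1$. Then the function $\sigma(t)=e^{Dt}s(t)$, $t\in[0,T]$, is
non-decreasing and is locally constant outside a closed set of Lebesgue measure
zero. In particular, \eqref{eq:sigma} holds with a purely singular
non-decreasing function $\sigma$.
\end{theorem}

From now on the hypotheses of Theorem~\ref{th:main} are assumed.

\section{Auxiliary facts about the Neumann and Robin spectra}

Along with \eqref{eq:problem} we consider the Robin problem
\begin{equation}\label{eq:robin}
\left\{
\begin{aligned}
&-y''=\nu\mu y,\\
&y'(0)-\gamma y(0)=y'(1)+\gamma y(1)=0,
\end{aligned}
\right.
\qquad\quad \gamma:=\max_{1\leq i<m}\frac{2}{a_{i+1}-b_i}.
\end{equation}
Both are understood in the weak sense, as the eigenvalue problems for the
quadratic forms
\[
Q_0(y)=\int_0^1 (y')^2\,dx,\qquad
Q_\gamma(y)=Q_0(y)+\gamma\bigl(y(0)^2+y(1)^2\bigr)
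\]
relative to the form $M(y)=\int_0^1y^2\,d\mu$ on the real space $H=W_2^1[0,1]$.

For $y\in H$ and $x,t\in[0,1]$ we have $|y(x)-y(t)|^2\leq Q_0(y)$, so
$y(x)^2\leq 2Q_0(y)+2y(t)^2$. Integration with respect to $\mu(dt)$ gives
\begin{equation}\label{eq:embed}
y(x)^2\leq2\bigl(Q_0(y)+M(y)\bigr).
\end{equation}
Thus $Q_0+M$ and $Q_\gamma+M$ define norms equivalent to that of $H$, while the
form $M$ is compact. Hence both problems have discrete spectrum. Let
$\{\lambda_n\}_{n=0}^\infty$ and $\{\nu_n\}_{n=0}^\infty$ be the eigenvalues of
\eqref{eq:problem} and \eqref{eq:robin}, listed in non-decreasing order with
multiplicity, and put
\[
N(\lambda)=\#\{n:\lambda_n<\lambda\},\qquad
N_\gamma(\lambda)=\#\{n:\nu_n<\lambda\}.
\]

Write $\ind q$ for the largest dimension of a subspace on which a form $q$ is
negative definite. The variational principle (see \cite[\S10.2]{BS}) states that
\begin{equation}\label{eq:var}
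N(\lambda)=\ind(Q_0-\lambda M),\qquad
N_\gamma(\lambda)=\ind(Q_\gamma-\lambda M).
\end{equation}
The index is additive over direct sums. Also, if $L$ is a linear map and
$q_2(Ly)\leq q_1(y)$ for all $y$, then $\ind q_1\leq\ind q_2$, because $L$ maps
a negative subspace of $q_1$ injectively onto a negative subspace of $q_2$.

Since $0\leq Q_0\leq Q_\gamma$, we have $0\leq\lambda_n\leq\nu_n$. Define
\[
E:=\bigcup_{n=0}^\infty[\lambda_n,\nu_n].
\]
This set contains the spectrum of \eqref{eq:problem}, and it is closed because
$\lambda_n\to+\infty$.

\begin{lemma}\label{lem:cover}
If $\lambda\in E$, then $\tau^{k_i}\lambda\in E$ for at least one
$i\in\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
We first show that for every $\lambda$
\begin{equation}\label{eq:bracket}
N(\lambda)\leq\sum_{i=1}^mN(\tau^{k_i}\lambda),\qquad
N_\gamma(\lambda)\geq\sum_{i=1}^mN_\gamma(\tau^{k_i}\lambda).
\end{equation}
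For $y\in H$ put $y_i=y\circ S_i$. A change of variables and \eqref{eq:selfsim}
give
\begin{equation}\label{eq:scale}
\sum_{i=1}^m\int_{I_i}(y')^2\,dx-\lambda M(y)
=\sum_{i=1}^m r_i^{-1}\bigl(Q_0-\tau^{k_i}\lambda M\bigr)(y_i).
\end{equation}
The left side is at most $(Q_0-\lambda M)(y)$. Comparing the indices by means
of the map $y\mapsto(y_1,\dots,y_m)$, we get the first inequality in
\eqref{eq:bracket}.

Conversely, given any $y_1,\dots,y_m\in H$, let $y\in H$ be equal to
$y_i\circ S_i^{-1}$ on each $I_i$, linear on the intermediate intervals, and
constant on $[0,a_1]$ and on $[b_m,1]$. By the choice of $\gamma$,
\[
\int_{b_i}^{a_{i+1}}(y')^2\,dx
=\frac{\bigl(y(a_{i+1})-y(b_i)\bigr)^2}{a_{i+1}-b_i}
\leq\gamma\bigl(y(b_i)^2+y(a_{i+1})^2\bigr).
\]
So the intermediate intervals and the two boundary terms together contribute to
$Q_\gamma(y)$ at most
\[
\gamma\sum_{i=1}^m\bigl(y(a_i)^2+y(b_i)^2\bigr)
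=\gamma\sum_{i=1}^m\bigl(y_i(0)^2+y_i(1)^2\bigr).
\]
Adding this to \eqref{eq:scale} and using $r_i^{-1}\geq1$, we obtain
\[
(Q_\gamma-\lambda M)(y)\leq
\sum_{i=1}^m r_i^{-1}\bigl(Q_\gamma-\tau^{k_i}\lambda M\bigr)(y_i).
\]
The map $(y_1,\dots,y_m)\mapsto y$ now yields the second inequality in
\eqref{eq:bracket}.

The number of indices $n$ with $\lambda\in[\lambda_n,\nu_n]$ equals
$\Delta(\lambda):=N(\lambda+0)-N_\gamma(\lambda)$. Take right limits in the
first inequality of \eqref{eq:bracket} and subtract the second. This gives
$\Delta(\lambda)\leq\sum_{i=1}^m\Delta(\tau^{k_i}\lambda)$. For $\lambda\in E$
the left side is positive, and hence so is one of the terms on the right.
\end{proof}

\begin{remark}
The first inequality in \eqref{eq:bracket} is the usual Neumann bracketing, as
in \cite{SV,KL}. The second has predecessors in the case $k_1=\dots=k_m=1$:
an identity between two Robin spectra in \cite[Proposition~3.1.2]{VSh3}, and the
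``spectral quasiperiodicity'' inequality of \cite[Sect.~3]{Rast1}, where the
same constant $\gamma$ appears. Both were obtained by gluing eigenfunctions and
counting their zeros, and both served to estimate a rate of convergence in
$L_2$. The new step here is to pair the two inequalities, for arbitrary $k_i$,
and to read them as a covering property of the set $E$.
\end{remark}

\begin{lemma}\label{lem:length}
We have
\[
\int_E\frac{d\lambda}{1+\lambda}
\leq\sum_{n=0}^\infty\ln\frac{1+\nu_n}{1+\lambda_n}\leq2\ln(1+4\gamma).
\]
\end{lemma}

\begin{proof}
The first inequality follows from the definition of $E$. For the second, take
eigenfunctions of \eqref{eq:problem} corresponding to
$\lambda_0,\dots,\lambda_p$ and orthonormal in $L_2(\mu)$. Let $A$ and $B$ be
the matrices of the forms $Q_0+M$ and $Q_\gamma+M$ on their span, in this
basis. Then $A=\operatorname{diag}(1+\lambda_0,\dots,1+\lambda_p)$, and by the
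variational principle the ordered eigenvalues of $B$ are at least
$1+\nu_0,\dots,1+\nu_p$, respectively.

The matrix $B-A$ represents the form $\gamma(y(0)^2+y(1)^2)$. It has rank at
most two, and $0\leq B-A\leq4\gamma A$ by \eqref{eq:embed}. Thus all
eigenvalues of $A^{-1/2}BA^{-1/2}$ lie in $[1,1+4\gamma]$, and at most two of
them differ from $1$. Therefore
\[
\prod_{n=0}^p\frac{1+\nu_n}{1+\lambda_n}\leq\frac{\det B}{\det A}
\leq(1+4\gamma)^2.
\]
It remains to take logarithms and let $p\to\infty$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:length} is a version of \cite[Proposition~5.2.1]{VSh3}. The
shift of the spectrum and the use of a determinant are due to Vladimirov and
Sheipak \cite{VSh3,VSh2}; the proof above is a shortened form of their
argument.
\end{remark}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:asymp},
\begin{equation}\label{eq:limit}
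\sigma(t)=\lim_{l\to\infty}\tau^{lD}N\bigl(e^{t+lT}\bigr),\qquad t\in[0,T],
\end{equation}
so $\sigma$ is non-decreasing. Put $\kappa=\max_ik_i$ and, for integers
$j\geq0$, consider the closed sets
\[
E_j:=\bigl\{t\in[0,T]:e^{t+jT}\in E\bigr\},\qquad
K_j:=E_j\cup E_{j+1}\cup\dots\cup E_{j+\kappa-1}.
\]
By Lemma~\ref{lem:length}, the Lebesgue measures of the sets $E_j$ satisfy
\[
\sum_{j=0}^\infty|E_j|=\int_{E\cap[1,\infty)}\frac{d\lambda}{\lambda}<+\infty.
\]
Hence $|K_j|\to0$, and $K:=\bigcap_{j\geq0}K_j$ is a closed set of measure
zero.

Since $\tau=e^{-T}$, Lemma~\ref{lem:cover} gives
$E_l\subset E_{l-k_1}\cup\dots\cup E_{l-k_m}$ for $l\geq\kappa$. As
$1\leq k_i\leq\kappa$, induction on $l$ shows that
\begin{equation}\label{eq:trap}
E_l\subset K_j\qquad\text{for all }l\geq j.
\end{equation}

Every point of $[0,T]\setminus K$ lies in an interval $U$, open in $[0,T]$,
which is disjoint from some $K_j$. By \eqref{eq:trap}, for each $l\geq j$ the
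interval $\{e^{t+lT}:t\in U\}$ misses $E$, and so contains no eigenvalue of
\eqref{eq:problem}. Thus all terms of the sequence \eqref{eq:limit} with
$l\geq j$ are constant on $U$, and so is their limit $\sigma$. This proves that
$\sigma$ is locally constant outside $K$, so the measure $d\sigma$ is carried
by the null set $K$.
\end{proof}

\begin{remark}
On each such interval $U$ the positive function $s$ is a multiple of $e^{-Dt}$,
which gives Conjecture~\ref{conj} for the weights of Theorem~\ref{th:main}. As
in \cite{Rast2}, weights with an empty intermediate interval are not covered:
for them the constant $\gamma$ in \eqref{eq:robin} would be infinite.
\end{remark}

\end{document}
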